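# The Bridgeman–Kahn identity without cusp terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finite-volume hyperbolic $n$-manifold, $n\ge3$, with nonempty totally geodesic boundary. Vlamis and Yarmola expressed $\operatorname{Vol}(M)$ as a sum over the orthospectrum plus a term depending on the shapes of the boundary cusps. We prove that the cusp term is itself an explicit regularized sum over the orthospectrum. This gives formulas for $\operatorname{Vol}(M)$ and $\operatorname{Vol}(\partial M)$ in terms of the orthospectrum alone, and shows that only finitely many such manifolds share an orthospectrum. The proof places the Vlamis–Yarmola identity in a one-parameter family of identities.

## 1. Introduction

Throughout, $M$ is a connected, complete, finite-volume hyperbolic $n$-manifold with nonempty totally geodesic boundary, and $n\ge 3$. We do not assume orientability. The *orthospectrum* $L$ is the multiset of lengths of unoriented geodesic arcs perpendicular to $\partial M$ at both ends. We write $\omega_k=\operatorname{Vol}(S^k)$, $H_k$ for the harmonic numbers and $B(\cdot,\cdot)$ for the beta function. Put
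$$\rho=\frac{n-1}2,\qquad K_n=\frac{2\,\omega_{n-2}^2}{(n-1)\,\omega_{n-1}},\qquad \kappa_n=\frac{K_nH_{n-2}}{n-2}.$$

For a boundary cusp $\mathfrak c$, let $N_{\mathfrak c}$ be an embedded horoball neighbourhood, and let $d_{\mathfrak c}$ be the Euclidean width of its bounding horospherical section. Define
$$W_{\mathfrak c}=\frac{n-1}{\omega_{n-2}}\cdot\frac{\operatorname{Vol}(N_{\mathfrak c})}{d_{\mathfrak c}^{\,n-1}}>0,\qquad W=\sum_{\mathfrak c}W_{\mathfrak c}.$$
These numbers do not depend on the neighbourhoods.

### Previous results

For compact $M$, Basmajian [Ba] expressed $\operatorname{Vol}(\partial M)$ as a sum over $L$, and Bridgeman and Kahn [BK] proved that $\operatorname{Vol}(M)=\sum_{l\in L}F_n(l)$ for a universal function $F_n$. The general identity is due to Vlamis and Yarmola [VY]. In our notation it reads
$$\operatorname{Vol}(M)=\sum_{l\in L}F_n(l)+\kappa_nW. \tag{1}$$
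Their coefficient of $\operatorname{Vol}(N_{\mathfrak c})/d_{\mathfrak c}^{n-1}$ is $H_{n-2}\Gamma(\frac{n-2}2)/(\sqrt\pi\,\Gamma(\rho))$, which equals $(n-1)\kappa_n/\omega_{n-2}$.

Related work gives other descriptions of $F_n$ [Ca, MM1], estimates for it [BB], and identities for higher moments [BT, Vl]. To my knowledge, (1) is the best known volume identity when $\partial M$ is noncompact. It shows only that $L$ determines the difference $\operatorname{Vol}(M)-\kappa_nW$. It leaves open whether $L$ determines the volume.

### New results

We use one fixed summation method, independent of $M$ and $n$. Let
$$\Theta(x)=\frac1{2\Gamma(5/4)}\int_{\mathbb R}e^{-y^4}\cos(xy)\,dy,\qquad {\sum_{l}}^{*}f(l)=\lim_{T\to\infty}\sum_{l}\Theta(l/T)f(l).$$
We have $\Theta(0)=1$ and $|\Theta|\le1$, so $\sum^*$ is the ordinary sum on absolutely convergent series. The function $\Theta$ decays faster than every exponential. In all the formulas below, the series for each fixed $T$ converges absolutely.

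**Theorem A.** *For every $M$ as above, the following limits exist, and*
$$\operatorname{Vol}(M)={\sum_{l\in L}}^{*}\left(F_n(l)-\frac{\kappa_n}{\sinh^{n-2}l}\right),$$
$$\operatorname{Vol}(\partial M)=2\omega_{n-2}{\sum_{l\in L}}^{*}\left(\int_l^\infty\frac{dt}{\sinh^{n-1}t}-\frac1{(n-2)\sinh^{n-2}l}\right).$$

The main ingredient is the following evaluation of the cusp term.

**Theorem B.** *We have*
$${\sum_{l\in L}}^{*}\frac1{\sinh^{n-2}l}=-W .$$
*More precisely, let $\Sigma_1,\Sigma_2$ be components of $\partial M$, possibly equal. The same sum, restricted to orthogeodesics joining $\Sigma_1$ and $\Sigma_2$, equals $-\sum W_{\mathfrak c}$, taken over the boundary cusps whose two sides lie on $\Sigma_1$ and $\Sigma_2$.*

**Corollary C.** *Among the manifolds considered here, the orthospectrum determines $n$, $\operatorname{Vol}(M)$, $\operatorname{Vol}(\partial M)$ and $W$. In particular, it determines whether $\partial M$ is compact. Only finitely many isometry classes have a given orthospectrum.*

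For $n=3$ the identities read
$$\operatorname{Vol}(M)={\sum}^{*}\left(\frac{2\pi(l+1)}{e^{2l}-1}-\frac{\pi}{\sinh l}\right),\qquad {\sum}^{*}\frac1{1+e^{l}}=\frac{\chi(\partial M)}4,$$
$${\sum}^{*}\frac1{\sinh l}=-\frac1\pi\sum_{\mathfrak c}\frac{\operatorname{Vol}(N_{\mathfrak c})}{d_{\mathfrak c}^2}.$$
For the Apollonian manifold, whose cusps are computed in [VY, §3], the last value is $-3/\pi$.

The star cannot be dropped: $\sum_{l\in L}\sinh^{2-n}l$ always diverges (§7). The hypothesis $n\ge3$ is also necessary for a formula of this kind, since an ideal triangle has positive area and empty orthospectrum.

Theorem B appears to be new even for compact $M$, where the sum vanishes. That case is a higher-dimensional, constant-curvature analogue of a theorem of Chaubet [Ch], which builds on work of Dang and Rivière [DR]. Chaubet shows that, for compact negatively curved surfaces with geodesic boundary, the continuation of $\sum e^{-sl}$ vanishes at $s=0$. For finiteness of isospectral sets of compact surfaces, see [MM2].

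### The one-parameter identity

For $\operatorname{Re}w>0$ put
$$s=w+n-2,\qquad\lambda(w)=s(1-w),\qquad a(w)=\frac{\Gamma(\frac s2)\,\Gamma(\frac w2)}{4\,\Gamma(\frac{s+1}2)\,\Gamma(\frac{w+1}2)},$$
and
$$E_w(l)=\frac{e^{-wl}}{\sinh^{n-2}l}\int_0^1y^{w-1}\big[(1-y)(1-ye^{-2l})\big]^{\rho-1}dy. \tag{2}$$
The substitution $ye^{-l}=\sinh(t-l)/\sinh t$ gives
$$E_w(l)=\int_l^\infty\left(\frac{\sinh(t-l)}{\sinh t}\right)^{w-1}\frac{dt}{\sinh^{n-1}t}. \tag{3}$$

Let $\Sigma$ be a union of components of $\partial M$. Let $L_\Sigma$ be the multiset of lengths of orthogeodesics with both ends on $\Sigma$, and let $W_\Sigma$ be the sum of $W_{\mathfrak c}$ over cusps with both sides on $\Sigma$. Set
$$S_\Sigma(w)=\sum_{l\in L_\Sigma}E_w(l)+B(w,n-2)\,W_\Sigma .$$

**Theorem D.** *There is a positive measure $\mu_\Sigma$ on $[0,\infty)$, with $\int(1+x)^{-1}d\mu_\Sigma<\infty$, such that for all real $w>1$,*
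$$a(w)\big(\operatorname{Vol}(\Sigma)+2\omega_{n-2}S_\Sigma(w)\big)=\int\frac{d\mu_\Sigma(x)}{x-\lambda(w)}. \tag{4}$$
*It is the spectral measure, constructed in Lemma 2, of integration over $\Sigma$ in the manifold obtained by attaching funnels to $M$.*

For $\Sigma=\partial M$, the value of (4) at $w=1$ is Basmajian's identity with cusps, and the derivative there gives (1). Theorem B comes from continuing (4) to $w=0$. Every term of $S_\Sigma$ has a simple pole there, but self-adjointness of the Laplacian forces the total residue to vanish.

Integrating an invariant kernel over two totally geodesic cycles is the standard idea of the relative trace formula; see [MMW] and, for Green functions, [OT, Ts]. Here we apply it to an infinite-volume manifold and to noncompact, mutually asymptotic hypersurfaces.

## 2. The geometry of the boundary

We use the following facts from [Ko]; see also [VY, §2]. The boundary $\partial M$ is a complete finite-volume hyperbolic manifold, and its cusps are the sides of the boundary cusps of $M$. The universal cover $\widetilde M\subset\mathbb H^n$ is a convex set bounded by a locally finite family $\mathcal P$ of disjoint hyperplanes.

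Let $G$ be the deck group. The complete manifold $X=\mathbb H^n/G$ is the union of $M$ and the *funnel* $\partial M\times[0,\infty)$, which has metric $dr^2+\cosh^2r\;g_{\partial M}$. An ordered pair $(\Pi,\Pi')$ of distinct members of $\mathcal P$ is of one of two types.

**Ultraparallel pairs.** Here $\Pi$ and $\Pi'$ have a common perpendicular, of length $l$. An element of $G$ preserving $\{\Pi,\Pi'\}$ fixes its midpoint and so is trivial. Hence each orthogeodesic corresponds to exactly two $G$-orbits of ordered pairs, each with trivial stabilizer. If $y\in\Pi$ is at distance $r$ from the foot of the perpendicular, then
$$\sinh d(y,\Pi')=\sinh l\,\cosh r. \tag{5}$$

**Asymptotic pairs.** Here $\Pi$ and $\Pi'$ share one ideal point $p$. In the upper half-space take $p=\infty$, $\Pi=\{x_1=0\}$ and $\Pi'=\{x_1=d\}$. Then $\widetilde M$ lies in the slab between them, and all other members of $\mathcal P$ are hemispheres in this slab. For $y\in\Pi$,
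$$\sinh d(y,\Pi')=d/y_n. \tag{6}$$

On a compact subset of $\Pi$, the distance to the other members of $\mathcal P$ is bounded below. So by (6), a vertical ray in $\Pi$ projects to a proper ray in $\partial M$, which must go out a cusp. Thus the $G$-orbits of such points $p$ are exactly the boundary cusps. The images of $\Pi$ and $\Pi'$ are the components containing the two sides of the cusp.

The group $G_\Pi\cap G_{\Pi'}$ has index $j\in\{1,2\}$ in $G_p$, with $j=2$ when some element exchanges the sides. It acts on the Euclidean space $\partial\Pi\setminus\{\infty\}=\mathbb R^{n-2}$ with finite covolume $v$. The part of the slab above a large height $h$ gives a neighbourhood with $d_{\mathfrak c}=d/h$ and $\operatorname{Vol}(N_{\mathfrak c})=vd/(j(n-1)h^{n-1})$. The cusp corresponds to $2/j$ orbits of ordered pairs, and
$$\frac2j\,v\,d^{2-n}=2\omega_{n-2}W_{\mathfrak c}. \tag{7}$$

## 3. Hyperplane integrals of the Green function

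In this section $w>1$ is real, so $\lambda=\lambda(w)=s(n-1-s)<0$. Let $\Delta\ge0$ be the Laplacian. The kernel of $(\Delta-\lambda)^{-1}$ on $\mathbb H^n$ is the following function of distance [GZ, §2]:
$$g(r)=\gamma\,\cosh^{-s}r\;{}_2F_1\!\left(\tfrac s2,\tfrac{s+1}2;w+\rho;\cosh^{-2}r\right),\qquad \gamma=\frac{\Gamma(s)}{2^{s+1}\pi^\rho\,\Gamma(w+\rho)}. \tag{8}$$
We use Gauss's evaluation of ${}_2F_1$ at $1$, Euler's integral, and the following transformations [DLMF, Ch. 15]:
$${}_2F_1(\alpha,\beta;\delta;z)=(1-z)^{-\alpha}\,{}_2F_1\!\left(\alpha,\delta-\beta;\delta;\tfrac z{z-1}\right)=(1-z)^{\delta-\alpha-\beta}\,{}_2F_1(\delta-\alpha,\delta-\beta;\delta;z), \tag{9}$$
$${}_2F_1\!\left(\tfrac\alpha2,\tfrac{\alpha+1}2;\alpha-\beta+1;\tfrac{4z}{(1+z)^2}\right)=(1+z)^\alpha\,{}_2F_1(\alpha,\beta;\alpha-\beta+1;z). \tag{10}$$

For a hyperplane $\Pi'$, the integral $\int_{\Pi'}g(d(x,y))\,dy$ depends only on $\sigma=\sinh d(x,\Pi')$. Call it $u(\sigma)$.

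**Lemma 1.**

1. $u(0)=a(w)$.
2. $\displaystyle\int_0^\infty u(\sinh l\cosh r)\sinh^{n-2}r\,dr=a(w)E_w(l)$ *for every $l>0$.*
3. $\displaystyle\int_0^\infty u(\sigma)\,\sigma^{n-3}\,d\sigma=a(w)B(w,n-2)$.

*Proof.* Write $(\cdot)_k$ for the rising factorial. A beta integral gives, for integers $k\ge0$,
$$\omega_{n-2}\int_0^\infty\cosh^{-s-2k}r\,\sinh^{n-2}r\,dr=c\,\frac{(\frac w2)_k}{(\frac{s+1}2)_k},\qquad c=\frac{\pi^\rho\,\Gamma(\frac w2)}{\Gamma(\frac{s+1}2)}. \tag{11}$$
Suppose $d(x,\Pi')=t$ and $y\in\Pi'$ is at distance $r$ from the projection of $x$. Then $\cosh d(x,y)=\cosh t\cosh r$. Integrating the positive series (8) term by term gives
$$u(\sinh t)=\gamma c\,\cosh^{-s}t\;{}_2F_1\!\left(\tfrac s2,\tfrac w2;w+\rho;\cosh^{-2}t\right).$$
At $t=0$ the hypergeometric factor is $\sqrt\pi\,\Gamma(w+\rho)/(\Gamma(\frac{w+1}2)\Gamma(\frac{s+1}2))$. The duplication formula for $\Gamma(s)$ now gives part 1.

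By (9),
$$u(\sigma)=\gamma c\,\sigma^{-s}\,{}_2F_1\!\left(\tfrac s2,\tfrac{s+1}2;w+\rho;-\sigma^{-2}\right).$$
When $\sinh l>1$ we may integrate term by term again, using (11):
$$\omega_{n-2}\int_0^\infty u(\sinh l\cosh r)\sinh^{n-2}r\,dr=\gamma c^2\sinh^{-s}l\;{}_2F_1\!\left(\tfrac s2,\tfrac w2;w+\rho;-\sinh^{-2}l\right)=c^2g(l).$$
The last equality is (9) applied to (8). After multiplication by $\sinh^sl$, the first two expressions are holomorphic in $z=\sinh^{-2}l\in\mathbb C\setminus(-\infty,-1]$. For the integral, this holds because its hypergeometric factor is bounded uniformly in $r$ when $z$ lies in a compact set. Hence the equality holds for all $l>0$.

Now apply (10) with $\alpha=s$, $\beta=\rho$, $z=e^{-2l}$, followed by (9) and Euler's integral:
$$g(l)=2^s\gamma\,e^{-sl}\,{}_2F_1(s,\rho;w+\rho;e^{-2l})=\frac{2^w\gamma\,e^{-wl}}{\sinh^{n-2}l}\,{}_2F_1(1-\rho,w;w+\rho;e^{-2l})=\frac{2^w\gamma\,E_w(l)}{B(w,\rho)}.$$
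The duplication formula for $\Gamma(s)$ and $\Gamma(w)$ gives $2^w\gamma c^2/B(w,\rho)=\omega_{n-2}a(w)$. This proves part 2.

Substituting $\sigma=\sinh l\cosh r$ in part 2, we get
$$\int_{\sinh l}^\infty u(\sigma)(\sigma^2-\sinh^2l)^{\rho-1}d\sigma=a(w)\sinh^{n-2}l\;E_w(l).$$
Let $l\downarrow0$. Monotone convergence on the left and (2) on the right give part 3. ∎

## 4. The spectral measure and the proof of Theorem D

Put $I=\int_0^\infty\cosh^{1-n}r\,dr=\omega_{n-1}/(2\omega_{n-2})$. Let $Y$ be a complete hyperbolic $n$-manifold without boundary, all of whose components have infinite volume. Suppose that $Y$ contains a funnel $\Sigma\times[0,\infty)$ with $\operatorname{Vol}(\Sigma)<\infty$. By completeness, the Sobolev space $H^1(Y)$ is the form domain of $\Delta$. For $f\in H^1(Y)$ define
$$\tau(f)=-\int_\Sigma\int_0^\infty\partial_rf\,dr\,dy .$$
By Cauchy–Schwarz the integral converges absolutely, and $|\tau(f)|\le(I\operatorname{Vol}\Sigma)^{1/2}\|\nabla f\|$.

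If $f\in H^1(Y)$ is smooth, then $\tau(f)=\int_\Sigma f$. Indeed, for almost every $y$ the function $f(y,\cdot)$ is square integrable with integrable derivative, so it tends to $0$ at infinity.

Let $p_t$ be the heat kernel of $Y$. For $\lambda<0$ put
$$P_Y(\lambda)=\int_0^\infty e^{\lambda t}\int_\Sigma\int_\Sigma p_t(y,y')\,dy\,dy'\,dt .$$

**Lemma 2.** *There is a positive measure $\mu$ on $[0,\infty)$, with $\int(1+x)^{-1}d\mu<\infty$, that has the following properties.*

1. *For $\lambda<0$ we have $P_Y(\lambda)=\int(x-\lambda)^{-1}d\mu(x)$.*
2. *If $n=3$, then $\mu(\{1\})=0$.*
3. *If $U\in H^1(Y)$ satisfies $\tau(f)=\langle\nabla f,\nabla U\rangle$ for all $f\in H^1(Y)$, then*
$$P_Y(\lambda)=\|\nabla U\|^2+\lambda\|U\|^2+o(\lambda)\qquad(\lambda\uparrow0).$$

*Proof.* By the Riesz theorem there is $q\in L^2(Y)$ with $\tau(f)=\langle(1+\Delta)^{1/2}f,q\rangle$. Let $\mu$ be $(1+x)$ times the spectral measure of $q$ for $\Delta$.

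*Part 1.* Put $q_t=(1+\Delta)^{1/2}e^{-t\Delta}q$. For $0\le\varphi\in C_c^\infty(Y)$, the function $e^{-t\Delta}\varphi$ is smooth and lies in $H^1$. Therefore
$$\langle\varphi,q_t\rangle=\tau(e^{-t\Delta}\varphi)=\int_Y\varphi(z)\int_\Sigma p_t(y,z)\,dy\,dz .$$
So $q_t(z)=\int_\Sigma p_t(y,z)\,dy$ almost everywhere. Tonelli's theorem and the semigroup law give
$$\int_\Sigma\int_\Sigma p_{2t}=\|q_t\|^2=\int e^{-2tx}d\mu(x).$$
Taking the Laplace transform proves part 1.

*Part 2.* Let $\varphi$ be the orthogonal projection of $q$ onto $\ker(\Delta-1)$. Then $\mu(\{1\})=2\|\varphi\|^2=\sqrt2\,\tau(\varphi)$. Put $\Phi(r)=\int_\Sigma\varphi(y,r)\,dy$. By Cauchy–Schwarz, $\Phi$ and its weak derivative lie in $L^2(\cosh^2r\,dr)$.

Since $\operatorname{Vol}(\Sigma)<\infty$, every function of $r$ in $C_c^\infty(0,\infty)$ belongs to $H^1(Y)$. Testing $\Delta\varphi=\varphi$ against these functions gives
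$$(\cosh^2r\,\Phi')'+\cosh^2r\,\Phi=0,\qquad\text{that is,}\qquad(\Phi\cosh r)''=0 .$$
An affine function in $L^2(0,\infty)$ vanishes. So $\Phi=0$, and $\tau(\varphi)=-\int_0^\infty\Phi'=0$.

*Part 3.* Here $q=\Delta(1+\Delta)^{-1/2}U$. Hence $d\mu=x^2d\nu$, where $\nu$ is the spectral measure of $U$, and
$$P_Y(\lambda)=\int x\,d\nu+\lambda\int\frac{x}{x-\lambda}\,d\nu .$$
The first integral is $\|\nabla U\|^2$. An element of $\ker\Delta$ is locally constant and square integrable, hence zero, so $\nu(\{0\})=0$. By dominated convergence the second integral tends to $\|U\|^2$. ∎

*Proof of Theorem D.* Apply Lemma 2 with $Y=X$, and call the measure $\mu_\Sigma$. The heat kernel of $X$ is the sum over $G$ of the heat kernel of $\mathbb H^n$, whose Laplace transform is $g$. All terms are positive, so we may unfold:
$$P_X(\lambda(w))=\sum_{[\Pi,\Pi']}\ \int_{\Pi/(G_\Pi\cap G_{\Pi'})}u(\sinh d(y,\Pi'))\,dy. \tag{12}$$
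The sum runs over the $G$-orbits of ordered pairs of hyperplanes lying over $\Sigma$. Lemma 1 evaluates each term.

- The pairs with $\Pi=\Pi'$ contribute $a(w)\operatorname{Vol}(\Sigma)$ in total.
- By (5), each orthogeodesic contributes $2\omega_{n-2}a(w)E_w(l)$.
- By (6) and (7), each boundary cusp contributes
$$\frac2j\,v\int_0^\infty u(d/y_n)\,\frac{dy_n}{y_n^{n-1}}=\frac2j\,v\,d^{2-n}\int_0^\infty u(\sigma)\sigma^{n-3}d\sigma=2\omega_{n-2}a(w)B(w,n-2)W_{\mathfrak c}.$$

Adding these contributions gives (4). ∎

## 5. The point $w=1$

We first identify the Bridgeman–Kahn function. By definition, $\omega_{n-1}F_n(l)$ is the Liouville measure of the unit vectors tangent, in either direction, to geodesic segments joining two hyperplanes at distance $l$ [VY, §4.1]. In terms of the endpoints $\xi,\eta\in\mathbb R^{n-1}$ and arclength $t$, Liouville measure is $2^{n-1}|\xi-\eta|^{2-2n}d\xi\,d\eta\,dt$ [VY, §1].

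**Lemma 3.** *We have*
$$F_n(l)=-K_n\,\partial_wE_w(l)\big|_{w=1}=K_n\int_l^\infty\log\frac{\sinh t}{\sinh(t-l)}\,\frac{dt}{\sinh^{n-1}t}.$$

*Proof.* Take the hemispheres $|x|=e^{-l}$ and $|x|=1$. A geodesic crossing both has endpoints with $|\eta|<e^{-l}$ and $|\xi|>1$. If arclength $t$ is measured from its highest point, then $|x(t)|^2=(|\xi|^2e^t+|\eta|^2e^{-t})/(2\cosh t)$. It therefore meets $|x|=R$ when $e^{2t}=(R^2-|\eta|^2)/(|\xi|^2-R^2)$. The length between the hemispheres is thus $\frac12(\phi(\eta)-\phi(\xi))$, where
$$\phi(z)=\log\left|\frac{e^{-l}(1-|z|^2)}{e^{-2l}-|z|^2}\right| .$$
The inversion $z\mapsto e^{-l}z/|z|^2$ exchanges the two endpoint regions and changes the sign of $\phi$. Counting both directions, we obtain
$$\omega_{n-1}F_n(l)=2\int_{|\eta|<e^{-l}}\phi(\eta)\,m(\eta)\,d\eta,\qquad m(\eta)=\int_{|\xi|>1}\frac{2^{n-1}d\xi}{|\xi-\eta|^{2n-2}}.$$
The measure $m(\eta)\,d\eta$ is invariant under the Möbius group of the unit ball, so it is a multiple of hyperbolic volume. Evaluating at $\eta=0$ gives
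$$m(\eta)=\frac{\omega_{n-2}}{n-1}\left(\frac2{1-|\eta|^2}\right)^{n-1}.$$
In polar coordinates with $|\eta|=e^{-t}$ we have $\phi=\log(\sinh t/\sinh(t-l))$. This gives the stated integral, which equals $-K_n\partial_wE_w(l)|_{w=1}$ by (3). ∎

For odd $n$, expanding (2) gives the elementary formula
$$F_n(l)=\frac{K_n}{\sinh^{n-2}l}\sum_{k=0}^{\rho-1}(-1)^k\binom{\rho-1}{k}B(k+1,\rho)\,(l+H_{k+\rho}-H_k)\,e^{-(2k+1)l}.$$
For $n=3$ this is $2\pi(l+1)/(e^{2l}-1)$, the formula of Masai and McShane [MM1] as normalized in [VY].

Next we recover the known type of identity from Theorem D, in the generality we need.

**Proposition 4.** *Identity (1) holds, and*
$$\operatorname{Vol}(\partial M)=2\omega_{n-2}\left(\sum_{l\in L}\int_l^\infty\frac{dt}{\sinh^{n-1}t}+\frac{W}{n-2}\right). \tag{13}$$

*Proof.* Take $\Sigma=\partial M$, and write $V=\operatorname{Vol}(M)$, $A=\operatorname{Vol}(\partial M)$ and $S=S_{\partial M}$. Let
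$$h(r)=\int_r^\infty\cosh^{1-n}t\,dt,\qquad J=\int_0^\infty h(r)^2\cosh^{n-1}r\,dr<\infty .$$
Let $U$ equal $I$ on $M$ and $h(r)$ on the funnel. Then $U\in H^1(X)$ and $\langle\nabla f,\nabla U\rangle=\tau(f)$. Part 3 of Lemma 2 gives
$$P_X(\lambda)=IA+\lambda(I^2V+AJ)+o(\lambda).$$

Now apply the same lemma to $Y=\partial M\times\mathbb R$, with metric $dr^2+\cosh^2r\,g_{\partial M}$ and $U=\frac12h(|r|)$. Its hypothesis holds because, for smooth $f\in H^1(Y)$, each half of $Y$ contributes $\frac12\int_{\partial M}f$ to $\langle\nabla f,\nabla U\rangle$. The unfolding (12) for $Y$ has only the terms $\Pi=\Pi'$. So, with $\lambda=\lambda(w)$,
$$a(w)A=\tfrac12IA+\tfrac12\lambda AJ+o(\lambda).$$
In particular $a(1)=I/2$. Subtract twice this expansion from the previous one and use (4):
$$a(w)\big(2\omega_{n-2}S(w)-A\big)=\lambda I^2V+o(\lambda).$$
Since $\lambda'(1)=-(n-1)$ and $K_n=\omega_{n-2}/((n-1)I)$, this says
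$$S(w)=\frac{A}{2\omega_{n-2}}-\frac{V}{K_n}(w-1)+o(w-1)\qquad(w\downarrow1).$$

By (3) and the beta integral, each term of $S(w)$ is the integral of $z^{w-1}$ against a positive measure on $(0,1)$. As $w\downarrow1$, we have $z^{w-1}\uparrow1$ and $(1-z^{w-1})/(w-1)\uparrow-\log z$. By monotone convergence, the value and the right derivative of $S$ at $1$ may be computed term by term.

The value gives (13). The derivative gives (1), by Lemma 3 and the formula $-\partial_wB(w,n-2)|_{w=1}=H_{n-2}/(n-2)$. ∎

Vlamis and Yarmola noticed that their cusp coefficient is a simple multiple of $\lim_{l\to0}l^{n-2}F_n(l)$, and suggested that a rescaling argument might explain this [VY, §4]. The proof of part 3 of Lemma 1 is such an argument, valid for every $w>1$.

## 6. The point $w=0$

Define
$$\Omega=\{\operatorname{Re}w>0\}\setminus(0,1],\qquad \Omega_0=\{w\neq0:\ \pi/10\le|\arg w|\le2\pi/5\}\subset\Omega .$$

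**Proposition 5.** *The series*
$$D_\Sigma(w)=\sum_{l\in L_\Sigma}\frac{e^{-wl}}{\sinh^{n-2}l}$$
*converges absolutely for $\operatorname{Re}w>1$ and extends holomorphically to $\Omega$. Moreover, $D_\Sigma(w)\to-W_\Sigma$ as $w\to0$ in $\Omega_0$.*

*Proof.* Since $\rho\ge1$, formula (2) gives $E_w(l)\ge B(w,n-2)\,e^{-wl}\sinh^{2-n}l$ for real $w>1$. Convergence therefore follows from Theorem D.

For $0\le z<1$ we have $0\le1-(1-z)^{\rho-1}\le\rho z$. Hence, for $\operatorname{Re}w>0$,
$$\left|E_w(l)-B(w,\rho)\frac{e^{-wl}}{\sinh^{n-2}l}\right|\le\frac{\rho\,e^{-2l}}{\sinh^{n-2}l}.$$
The right side is summable over $L_\Sigma$. So there is a bounded holomorphic function $R$ on $\{\operatorname{Re}w>0\}$ such that, for $\operatorname{Re}w>1$,
$$S_\Sigma(w)=B(w,\rho)D_\Sigma(w)+B(w,n-2)W_\Sigma+R(w). \tag{14}$$

We have $\lambda(w)=n-2-(n-3)w-w^2$, so for $\operatorname{Re}w>0$,
$$|\operatorname{Im}\lambda(w)|=|\operatorname{Im}w|\,(n-3+2\operatorname{Re}w). \tag{15}$$
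Also $\lambda(w)<0$ for real $w>1$. Thus $\lambda$ maps $\Omega$ into $\mathbb C\setminus[0,\infty)$, and the right side of (4) is holomorphic on $\Omega$. The functions $a(w)$ and $B(w,\rho)$ are holomorphic and nonzero for $\operatorname{Re}w>0$. Therefore (4) continues $S_\Sigma$ to $\Omega$, and (14) continues $D_\Sigma$.

We claim that
$$w^2\int\frac{d\mu_\Sigma(x)}{x-\lambda(w)}\longrightarrow0\qquad(w\to0,\ w\in\Omega_0). \tag{16}$$
By (15), there is $\varepsilon>0$ with $|\operatorname{Im}\lambda|\ge\varepsilon((n-3)|w|+|w|^2)$ on $\Omega_0$. Hence
$$\frac{|w|^2(1+x)}{|x-\lambda|}\le|w|^2\left(1+\frac{|1+\lambda|}{|\operatorname{Im}\lambda|}\right)$$
is bounded uniformly in $x\ge0$ for small $w\in\Omega_0$. If $n\ge4$, the left side tends to zero for every $x$. If $n=3$, it tends to zero for every $x\ne1$, and $\mu_\Sigma(\{1\})=0$ by part 2 of Lemma 2. Dominated convergence for the finite measure $(1+x)^{-1}d\mu_\Sigma$ proves (16).

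Because $n\ge3$, the function $w\,a(w)$ has a finite nonzero limit at $0$. Multiplying (4) by $w^2$ and using (16), we get $wS_\Sigma(w)\to0$ in $\Omega_0$. Now multiply (14) by $w$. Since $wB(w,\rho)\to1$, $wB(w,n-2)\to1$ and $R$ is bounded, we conclude that $D_\Sigma(w)\to-W_\Sigma$. ∎

## 7. Summation and the proofs of the main results

**Lemma 6.** *Let $D(w)=\sum_k b_ke^{-wl_k}$, with $l_k\ge0$, converge absolutely for $\operatorname{Re}w>1$. Suppose that $D$ extends holomorphically to $\Omega$, and that $D(w)\to D_0$ as $w\to0$ in $\Omega_0$. Then $\sum_kb_k\Theta(l_k/T)$ converges absolutely for every $T>0$, and it tends to $D_0$ as $T\to\infty$.*

*Proof.* Put $C=2i\,\Gamma(5/4)$. By definition, $\Theta(x)=C^{-1}\int_{\operatorname{Re}z=0}e^{-z^4-xz}dz$. The integrand decays rapidly in vertical strips, so the line may be moved to $\operatorname{Re}z=b$ for any $b>0$. This gives $\Theta(x)=O_b(e^{-bx})$. Taking $b=2T$ and $z=Tw$ proves absolute convergence, and Fubini's theorem gives
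$$\sum_kb_k\Theta(l_k/T)=\frac TC\int_{\operatorname{Re}w=2}D(w)\,e^{-T^4w^4}dw .$$

Let $\mathcal R_\theta$ be the ray from $0$ with argument $\theta$, oriented outwards. We deform the line of integration to
$$\mathcal C=-\mathcal R_{-2\pi/5}+\mathcal R_{-\pi/10}-\mathcal R_{\pi/10}+\mathcal R_{2\pi/5}.$$
To justify this, note that $D$ is bounded on $\{\operatorname{Re}w\ge2\}$ and on $\Omega_0$. Note also that
$$\operatorname{Re}w^4\ge\cos(2\pi/5)\,|w|^4\quad\text{if }\ |\arg w|\le\tfrac{\pi}{10}\ \text{ or }\ \tfrac{2\pi}5\le|\arg w|\le\tfrac\pi2 . \tag{17}$$
The four rays cut the line $\operatorname{Re}w=2$ into five pieces.

- Each of the two pieces in $\Omega_0$ is replaced by the other two sides of the triangle it spans with $0$. This is allowed because $D$ extends continuously to that closed triangle.
- The central piece is replaced by the tails of $\mathcal R_{\pm\pi/10}$, and the two unbounded pieces by the tails of $\mathcal R_{\pm2\pi/5}$. These deformations take place in $\{\operatorname{Re}w\ge2\}$, and the arcs at infinity contribute nothing by (17).

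The contour $\mathcal C$ is invariant under scaling, so
$$\sum_kb_k\Theta(l_k/T)=\frac1C\int_{\mathcal C}D(z/T)\,e^{-z^4}dz .$$
By (17) and dominated convergence, this tends to $D_0\,C^{-1}\int_{\mathcal C}e^{-z^4}dz$. The same formula applied to $D\equiv1$ shows that $C^{-1}\int_{\mathcal C}e^{-z^4}dz=\Theta(0)=1$. ∎

*Proof of Theorem B.* Proposition 5 and Lemma 6 give
$${\sum_{l\in L_\Sigma}}^{*}\sinh^{2-n}l=-W_\Sigma$$
for every union $\Sigma$ of boundary components. This includes $\Sigma=\partial M$ and the case $\Sigma_1=\Sigma_2$. If $\Sigma_1\ne\Sigma_2$, subtract the identities for $\Sigma_1$ and $\Sigma_2$ from the identity for $\Sigma_1\cup\Sigma_2$. ∎

*Proof of Theorem A.* The series in (1) and (13) have positive terms and converge, so they equal their starred versions. Substitute the value of $W$ given by Theorem B. ∎

*Proof of Corollary C.* By (13), $\sum_Le^{-(n-1)l}<\infty$. In particular, only finitely many lengths lie below any given bound.

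Suppose that $\sum_Le^{-(n-2)l}$ converged. Then $\sum_L\sinh^{2-n}l$ would converge, and by Theorem B its sum would be $-W\le0$. This would force $L=\emptyset$ and $W=0$, contradicting (1). So both series diverge. Thus $n-1$ is the least integer $k$ for which $\sum_Le^{-kl}$ converges, and $L$ determines $n$.

By Theorems A and B, $L$ then determines $\operatorname{Vol}(M)$, $\operatorname{Vol}(\partial M)$ and $W$. The boundary is compact exactly when $W=0$.

Finally, the double $DM$ is a complete hyperbolic $n$-manifold of volume $2\operatorname{Vol}(M)$. There are only finitely many complete hyperbolic $n$-manifolds of a given finite volume. This is due to Wang [Wa] for $n\ge4$, and to Jørgensen and Thurston [Th, Chs. 5–6] for $n=3$. Each has a finite isometry group, so the nonorientable case follows by passing to orientation covers. The manifold $M$ is the closure of a component of the complement of the fixed set of an isometric involution of $DM$. Hence there are only finitely many possibilities for $M$. ∎
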